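\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.5in,bottom=0.9in,left=0.9in,right=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div_{\mu}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\db}{\bar\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\parskip1mm

\title{Matsushima's theorem for almost-K\"ahler manifolds}
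\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Lie algebra of holomorphic vector fields of a compact first-Chern--Einstein almost-K\"ahler manifold is reductive whenever the almost-complex structure is real-analytic. Under the same assumption, we extend the structure theorem of Tian and Zhu to almost-K\"ahler--Ricci solitons. For smooth solitons, we show that the automorphism group is compact unless the Nijenhuis tensor has a kernel at every point, which settles the question in dimension $4$. In contrast, reductivity fails for almost-K\"ahler metrics of constant Chern scalar curvature.
\end{abstract}

\section{Introduction}

An almost-K\"ahler manifold $(M,\omega,J,g)$ of real dimension $2n$ carries a symplectic form $\omega$ and an almost-complex structure $J$ for which $g=\omega(\cdot,J\cdot)$ is a Riemannian metric. The torsion of its Chern connection $\nabla$ is the Nijenhuis tensor $N$. The curvature of $\nabla$ on the anti-canonical bundle defines the first-Chern--Ricci form $\rho^\nabla$, whose trace is the Chern scalar curvature $s^c$. The metric is \emph{first-Chern--Einstein} if $\rho^\nabla$ is a constant multiple of $\omega$ (see \cite{AD,DV} for background and non-integrable examples). We call it an \emph{almost-K\"ahler--Ricci soliton} if
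\begin{equation}\label{ricci}
\rho^\nabla-\omega=-dd^cf
\end{equation}
for a function $f$ such that $\xi=J\grad f$ is a Killing vector field. Such metrics are among the generalized almost-K\"ahler--Ricci solitons (GeAKRS) of Albanese, Barbaro and Lejmi \cite{ABL}, which are defined as the zeros of Inoue's moment map \cite{In}. The GeAKRS with $\xi=0$ are the metrics with $s^c=n$.

On a compact manifold, the real vector fields $X$ with $\mathcal L_XJ=0$ are called holomorphic. They form the Lie algebra $\aut$ of the Lie group $\Aut(M,J)$ \cite{Ko}. When $J$ is integrable, a canonical metric restricts this algebra severely. Matsushima \cite{Ma} proved that it is reductive for K\"ahler--Einstein metrics, and Lichnerowicz \cite{Li1} did so for constant scalar curvature. Tian and Zhu \cite{TZ} described it for K\"ahler--Ricci solitons.

The non-integrable case was taken up in \cite{ABL}. There it is shown that $\aut$ is abelian when $\rho^\nabla$ is a non-positive multiple of $\omega$, and that on a soliton every holomorphic vector field is given by two potentials. Reductivity was left open \cite[Remarks 16 and 20]{ABL}. There are two obstacles: $\aut$ need not be a complex Lie algebra, and the Bochner formula behind the classical proofs acquires a term of no definite sign.

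We call a tangent vector $X$ \emph{null} if $N(X,\cdot)=0$. The holomorphic vector fields which are everywhere null form an ideal $\h\subset\aut$, and $\h$ is a complex Lie algebra. Our first result removes the first obstacle.

\begin{thm*}[Theorem \ref{compactness}]
Let $(M,\omega,J,g)$ be a compact almost-K\"ahler manifold satisfying \eqref{ricci} for some function $f$. Then $\aut/\h$ is a compact Lie algebra. Moreover, $\Aut(M,J)$ is compact unless there is a non-zero null vector at every point. In dimension $4$, either $\Aut(M,J)$ is compact or $J$ is integrable.
\end{thm*}

For the second obstacle we need $J$ to be \emph{coherent} (Definition \ref{coherent}). This finiteness condition holds whenever $J$ is real-analytic, and it does not involve $\omega$.

\begin{thm*}[Theorem \ref{structure}]
Let $(M,\omega,J,g)$ be a compact almost-K\"ahler--Ricci soliton with $J$ coherent. Let $\mathfrak k$ be the algebra of Killing fields in $\h$, and put $\h_\lambda=\{X\in\h\mid[\xi,X]=\lambda JX\}$. Then
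$$\h=\h_0\oplus\bigoplus_{\lambda>0}\h_\lambda,\qquad \h_0=\mathfrak k\oplus J\mathfrak k.$$
The centralizer of $\xi$ in $\aut$ is the direct sum of the ideal $\h_0$ and of an ideal which is a compact Lie algebra. In particular, it is reductive.
\end{thm*}

For integrable $J$ this is the theorem of Tian and Zhu. Taking $\xi=0$ gives an obstruction to the existence of first-Chern--Einstein metrics compatible with a given $J$.

\begin{cor*}[Corollary \ref{matsushima}]
Let $(M,\omega,J,g)$ be a compact first-Chern--Einstein almost-K\"ahler manifold. Suppose that $J$ is real-analytic, or that $\dim M=4$, or that at some point the only null vector is $0$. Then $\aut$ is reductive.
\end{cor*}

We do not know whether the conclusion holds for every smooth $J$ in dimension at least $6$; see Remark \ref{limits}.

Since $s^c$ is a moment map \cite{Do}, one might expect reductivity for all metrics of constant Chern scalar curvature, and hence for all GeAKRS with $\xi=0$. This is false.

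\begin{thm*}[Theorem \ref{example}]
There is a compact real-analytic almost-K\"ahler manifold of dimension $12$ with $s^c=n$ whose algebra $\aut$ is not reductive.
\end{thm*}

The proofs begin with a divergent sequence of automorphisms. It converges almost everywhere to a pseudo-holomorphic map, and we show that the directions collapsed by this map are null. Limits of automorphisms were used by Fujiki \cite{Fu} in K\"ahler geometry. Collapsed directions play a similar role in the work of Lelong-Ferrand \cite{LF} and Zeghib \cite{Ze} on conformal and Lorentzian manifolds. Local symmetries of almost-complex structures were related to $N$ by Kruglikov \cite{Kr}.

We then replace the Bochner formula on $M$ by H\"ormander's estimate \cite{Ho} along a foliation by complex manifolds tangent to null vectors. The limit maps provide a Liouville theorem for this foliation. Obtaining holomorphic vector fields from the equality case of H\"ormander's estimate is an idea we take from Berndtsson \cite{Be}. For $L^2$ estimates on laminations, see Berndtsson and Sibony \cite{BS}.

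The paper is organized as follows. Section \ref{prelim} fixes conventions and collects the basic identities. In Section \ref{sec-limits} we study limits of automorphisms. Section \ref{sec-foliation} introduces the foliation, proves the Liouville theorem and states the $L^2$ estimate, whose proof is in the Appendix. The structure theorem is proved in Section \ref{sec-structure}, and the example is constructed in Section \ref{sec-example}.

\section{Preliminaries}\label{prelim}

Throughout, $(M,\omega,J,g)$ is a compact connected almost-K\"ahler manifold of real dimension $2n\geq4$. We put $d^c\psi=-d\psi\circ J$, so that $\Lambda_\omega dd^c\psi=-\Delta^g\psi$. The operators $\partial$ and $\db$ are the components of $d$ of bidegree $(1,0)$ and $(0,1)$. Tensors are extended complex-linearly, and we write
$$|Y|^2=g(Y,\bar Y),\qquad X^{1,0}=\tfrac12(X-iJX),\qquad \grad^{1,0}\varphi=(\grad\varphi)^{1,0}.$$

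The Nijenhuis tensor is defined by
\begin{equation}\label{nij}
4N(X,\cdot)=\mathcal L_{JX}J-J\mathcal L_XJ.
\end{equation}
It satisfies $N(JX,Y)=-JN(X,Y)$. For vector fields $Y,Z$ of type $(1,0)$ we have $N(Y,Z)=-[Y,Z]^{0,1}$ and $dd^c\psi(Y,Z)=2i\,d\psi(N(Y,Z))$. Hence
\begin{equation}\label{invariant}
dd^c\psi\ \text{ is $J$-invariant}\quad\Longleftrightarrow\quad d\psi\circ N=0.
\end{equation}
The $(3,0)$-part of the equation $d\omega=0$ is the identity
\begin{equation}\label{cyclic}
g(N(X,Y),Z)+g(N(Y,Z),X)+g(N(Z,X),Y)=0.
\end{equation}
In particular, \emph{the values of $N$ are orthogonal to the null vectors}. By \eqref{nij}, we have $\h=\{X\in\aut\mid JX\in\aut\}$. This subspace is preserved by $J$ and by $\Aut(M,J)$, and $[X,JY]=J[X,Y]$ for $X\in\aut$.

A volume form $\mu$ defines a Hermitian metric $|\Theta|^2=i^{n^2}\Theta\wedge\bar\Theta/\mu$ on $\Lambda^{n,0}$. There is a unique unitary connection with $(0,1)$-part $\db$. Its curvature gives the Ricci form $\rho(\mu)$, normalized by $\rho(\omega^n)=\rho^\nabla$. It depends only on $J$ and $\mu$, and $\rho(e^\psi\mu)=\rho(\mu)-\frac12dd^c\psi$. If a nowhere zero section $\Theta$ is holomorphic along an almost-complex submanifold, then $\rho(\mu)=\frac12dd^c\log|\Theta|^2$ on that submanifold.

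In Sections \ref{sec-limits}--\ref{sec-structure} and in the Appendix we assume \eqref{ricci}, and $\mu$ denotes the multiple of $e^{-2f}\omega^n$ of total mass $1$. Thus $\rho(\mu)=\omega$. All $L^2$ norms are taken with respect to $\mu$.

We call a section of a complex vector bundle \emph{holomorphic} if it is annihilated by the $(0,1)$-part of a smooth connection. For example, let $p$ be a pseudo-holomorphic map from an open subset of $M$ to $M$. Then $dp$ is a holomorphic section of $\Lambda^{1,0}\otimes p^*T^{1,0}$, because the torsion of $\nabla$ has no $(1,1)$-part.

\begin{lem}\label{sections}
Let $s\not\equiv0$ be a holomorphic section of a Hermitian vector bundle over a connected open subset of $M$. Then $dd^c\log|s|^2(X,JX)\geq-C|X|^2$ where $s\neq0$, with $C$ locally bounded, and the zero set of $s$ has measure zero. Consequently, a holomorphic bundle map attains its maximal rank on an open set of full measure.
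\end{lem}

\begin{proof}
We may take the connection to be unitary. Every vector is tangent to a pseudo-holomorphic disc, and on such a disc the classical inequality gives $dd^c\log(|s|^2+\epsilon)\geq-C\omega$, where $C$ bounds the curvature. Take the trace and let $\epsilon\to0$. We find that $\log|s|^2$ is locally the sum of a subharmonic function and a smooth one, so it is locally integrable. For the last assertion, apply this to the highest non-zero exterior power of the map.
\end{proof}

\section{Limits of automorphisms}\label{sec-limits}

For $\gamma\in\Aut(M,J)$ define $\psi_\gamma$ by $\gamma^*\mu=e^{-2\psi_\gamma}\mu$. Since $\rho(\mu)=\omega$, we have
\begin{equation}\label{potential}
\gamma^*\omega=\omega+dd^c\psi_\gamma.
\end{equation}

\begin{lem}\label{limit-map}
Let $\gamma_k\in\Aut(M,J)$, and put $m_k=\max\psi_{\gamma_k}$ and $\psi_k=\psi_{\gamma_k}-m_k$. After passing to a subsequence, there is an open set $M_0$ of full measure such that $\gamma_k\to p$ and $\psi_k\to\psi$ in $C^\infty_{loc}(M_0)$. The sets $\{\psi\geq-L\}\subset M_0$ are compact. If $(\gamma_k)$ has no convergent subsequence in $\Aut(M,J)$, then $\ker dp\neq0$ at every point of $M_0$.
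\end{lem}

\begin{proof}
Let $e_k=\Lambda_\omega\gamma_k^*\omega=\frac12|d\gamma_k|^2$. By \eqref{potential}, $\Delta^g\psi_k=n-e_k$. Choose the Green function of $g$ so that it is at least $c\,d(x,y)^{2-2n}$ with $c>0$. Since $\max\psi_k=0$, Green's formula gives
\begin{equation}\label{green}
\|\psi_k\|_{L^1}\leq C,\qquad \int_0^1\Big(r^{2-2n}\int_{B(x,r)}e_k\,\omega^n\Big)\frac{dr}r\leq C\big(1-\psi_k(x)\big).
\end{equation}

A pseudo-holomorphic map between almost-K\"ahler manifolds is harmonic \cite{Li2}. Schoen's estimate \cite[Theorem 2.2]{Sc} provides $\epsilon_0,r_0>0$ with the following property. If a smooth harmonic map $M\to M$ has energy at most $\epsilon_0r^{2n-2}$ on a ball of radius $r\leq r_0$, then its energy density is at most $Cr^{-2}$ on the concentric ball of radius $r/2$.

Suppose $\psi_k(x)\geq-L$. By \eqref{green}, the small energy hypothesis holds at $x$ for some radius bounded below in terms of $L$. Apply elliptic estimates to the harmonic map equation and to $\Delta^g\psi_k=n-e_k$. We obtain:
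\begin{itemize}
\item[($*$)] for every $L$ there is $r_L>0$ such that, if $\psi_k(x)\geq-L$, then $\gamma_k$ and $\psi_k$ are bounded in $C^l(B(x,r_L))$ by constants depending only on $L$ and $l$.
\end{itemize}
It follows that the functions $e^{\psi_k}$ are equicontinuous on $M$. A subsequence converges uniformly to a continuous function $e^\psi$, and we set $M_0=\{e^\psi>0\}$. This set has full measure by \eqref{green}. By ($*$), a further subsequence converges smoothly on compact subsets of $M_0$.

If $m_k\to+\infty$, then $\gamma_k^*\mu=e^{-2\psi_k-2m_k}\mu$ tends to $0$ on $M_0$, so $dp$ is singular everywhere. Suppose instead that $m_k\leq m$ along a subsequence. The function $\psi'_k=\psi_{\gamma_k^{-1}}=-\psi_{\gamma_k}\circ\gamma_k^{-1}$ satisfies $\psi'_k\geq-m$ and $\int e^{-2\psi_k'}\mu=1$. Hence $\psi'_k\leq1$ on a set of measure at least $e^{-2m}/2$. The $L^1$ bound \eqref{green} for $\gamma_k^{-1}$ then bounds $\max\psi'_k$. So $\psi_{\gamma_k}$ and $\psi'_k$ are uniformly bounded. By ($*$), a subsequence of $(\gamma_k)$ converges in $\Aut(M,J)$.
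\end{proof}

We call $p$ a \emph{limit map}. It is pseudo-holomorphic, and \eqref{potential} and \eqref{invariant} give
\begin{equation}\label{limit-equations}
p^*\omega=\omega+dd^c\psi,\qquad d\psi\circ N=0,\qquad dp\,N(Y,Z)=N(dp\,Y,dp\,Z).
\end{equation}
Let $M_1\subset M_0$ be the set of points at which $dp$ has the largest rank that it attains on the corresponding component of $M_0$. By Lemma \ref{sections}, $M_1$ is open and of full measure.

\begin{prop}\label{null}
At every point of $M_1$, the vectors in $\ker dp$ are null. Consequently, at these points,
\begin{equation}\label{injective}
dp\,N(Y,Z)=0\quad\Longrightarrow\quad N(Y,Z)=0.
\end{equation}
\end{prop}

\begin{proof}
We work on one component of $M_0$ and write $\cK=\ker dp$. By \eqref{limit-equations}, $N(Z,\cK)\subset\cK$ for every $Z$.

We first show that $N(\cK,\cK)=0$. At a given point, choose orthonormal bases $(v_a)$, depending on $k$, whose images under $d\gamma_k$ are orthogonal, with lengths $\sigma_1\geq\dots\geq\sigma_{2n}$. We may assume that the bases converge. Then $\cK$ is spanned by the limits of those $v_a$ for which $\sigma_a\to0$. Since $\gamma_k$ preserves $N$,
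$$|g(N(v_b,v_c),v_a)|\leq C\,\sigma_b\sigma_c/\sigma_a .$$
Let $\sigma_a\geq\sigma_b\geq\sigma_c$ all tend to $0$. Then $g(N(v_b,v_c),v_a)=O(\sigma_c)$ and $g(N(v_c,v_a),v_b)=O(\sigma_a)$. By \eqref{cyclic}, $g(N(v_a,v_b),v_c)$ tends to $0$ as well. So $N(\cK,\cK)$ is orthogonal to $\cK$, and therefore vanishes.

It now follows from \eqref{cyclic} that the endomorphism $A_Z=N(Z,\cdot)|_{\cK}$ of $\cK$ is symmetric. Consider the quadratic form $\tau(Z)=\tr\big(N(Z,\cdot)^2\big)$. It depends only on $J$, so it is preserved by every $\gamma_k$. Hence $\tau(Z)=\tau(Z')$, where $Z'=dp\,Z$. Moreover, $dp$ conjugates the action of $N(Z,\cdot)$ on $TM/\cK$ to that of $N(Z',\cdot)$ on $\operatorname{Im}dp$. Therefore
\begin{equation}\label{norm}
|A_Z|^2=\tr(A_Z^2)=\tau(Z')-\tr\big(N(Z',\cdot)^2|_{\operatorname{Im}dp}\big).
\end{equation}

Let $r$ be the real rank of $dp$ on $M_1$. By the Sard--Federer theorem \cite[3.4.3]{Fe}, the image of the set where the rank is smaller has zero $r$-dimensional Hausdorff measure. Near a point of $M_1$, the map $p$ is a submersion onto an $r$-dimensional submanifold. So for almost every $x$, the connected component $\Sigma$ through $x$ of the fibre of $p$ is contained in $M_1$. It is then an almost-complex submanifold, closed in $M_0$, with $T\Sigma=\cK$. By the constant rank theorem, the subspace $\operatorname{Im}dp\subset T_{p(x)}M$ is constant along $\Sigma$. In view of \eqref{norm}, if all the $A_Z$ vanish at one point of $\Sigma$, then they vanish on all of $\Sigma$.

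By Lemma \ref{limit-map}, $\psi|_\Sigma$ attains its maximum at some point $x_0$. Let $Y$ and $Z$ be vector fields along $\Sigma$, with $Y$ tangent to $\Sigma$, and put $R=N(Z,Y)$. Both $R$ and $JR=-N(Z,JY)$ are tangent to $\Sigma$. By \eqref{limit-equations}, $d^c\psi(R)=d^c\psi(JR)=0$ on $\Sigma$, and $dd^c\psi=-\omega$ on $\Sigma$. Hence
$$|R|^2=-dd^c\psi(R,JR)=d^c\psi([R,JR]).$$
The right-hand side vanishes at $x_0$, which is a critical point of $\psi|_\Sigma$. Thus $N(\cK,\cdot)=0$ at $x_0$, and hence at $x$. By continuity this holds on all of $M_1$.

Finally, if $dp\,N(Y,Z)=0$, then $N(Y,Z)$ is null. It is also orthogonal to all null vectors, so it vanishes.
\end{proof}

\begin{thm}\label{compactness}
Let $(M,\omega,J,g)$ be a compact almost-K\"ahler manifold satisfying \eqref{ricci} for some function $f$. Then:
\begin{enumerate}
\item $\Aut(M,J)$ preserves an inner product on $\aut/\h$, so that $\aut/\h$ is a compact Lie algebra.
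\item If $\Aut(M,J)$ is not compact, there is a non-zero null vector at every point of $M$. If in addition $\dim M=4$, then $J$ is integrable.
\end{enumerate}
\end{thm}

\begin{proof}
The formula $\|X\|=\max_M|N(X,\cdot)|$ defines a norm on $\aut/\h$. Suppose that the image of $\Aut(M,J)$ in $GL(\aut/\h)$ is unbounded. Then there are automorphisms $\gamma_k$, and elements $X_k$ of a fixed complement of $\h$, such that $\|X_k\|=1$ and $\|(\gamma_k)_*X_k\|\to0$. Pass to a subsequence such that $X_k\to X\notin\h$ and $\gamma_k$ has a limit map $p$. On $M_0$,
$$d\gamma_k\,N(X_k,Z)=N\big((\gamma_k)_*X_k,\,d\gamma_k\,Z\big)\longrightarrow0 .$$
Hence $dp\,N(X,Z)=0$ for all $Z$. By \eqref{injective}, $X$ is null on the dense set $M_1$, which is a contradiction. So the image has compact closure, and (1) follows.

If $\Aut(M,J)$ is not compact, Lemma \ref{limit-map} and Proposition \ref{null} give a non-zero null vector at every point of a dense set, and hence at every point. When $n=2$, a non-zero null vector at a point forces $N=0$ at that point, because $N$ is skew-symmetric and anti-linear in each argument.
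\end{proof}

\section{The null foliation}\label{sec-foliation}

The null vectors need not form an integrable distribution, so we pass to a smaller one. Consider the $(1,0)$-forms
$$Y\longmapsto\beta(N(Y,Z)),$$
where $\beta$ is a $(0,1)$-form and $Z$ is a $(1,0)$ vector field. Let $\cI$ be the smallest $C^\infty(M,\C)$-module of $(1,0)$-forms which contains them and is stable under all the operators $\alpha\mapsto\iota_{\bar Z}\db\alpha$. It is preserved by $\Aut(M,J)$.

\begin{defn}\label{coherent}
The almost-complex structure $J$ is \emph{coherent} if the module $\cI$ is finitely generated.
\end{defn}

\begin{lem}\label{analytic}
A real-analytic almost-complex structure on a compact manifold is coherent.
\end{lem}

\begin{proof}
Near a given point, choose real-analytic frames of $T^{1,0}$ and $\Lambda^{0,1}$. Using only these frames for $Z$ and $\beta$, make the same construction with germs of real-analytic forms. The ring of real-analytic germs is Noetherian, so the resulting module has finitely many generators. Finitely many relations express that they span the initial forms and that their span is stable under the $n$ operators. These relations hold on a neighbourhood of the point, so there the same forms generate $\cI$ over the smooth functions. We conclude with a partition of unity.
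\end{proof}

In the rest of this section $J$ is coherent. If $\alpha_1,\dots,\alpha_m$ generate $\cI$, then
\begin{equation}\label{closed}
\db\alpha_a=\sum_b\lambda_{ab}\wedge\alpha_b
\end{equation}
for some smooth $(0,1)$-forms $\lambda_{ab}$ on $M$. So $\alpha=(\alpha_a):T^{1,0}\to\C^m$ is a holomorphic bundle map. Let $q$ be its maximal rank, and put
$$s=\Lambda^q\alpha,\qquad U=\{s\neq0\},\qquad \cS=\ker\alpha|_U .$$
The open set $U$ is invariant under $\Aut(M,J)$, and it has full measure by Lemma \ref{sections}.

Call a module $\mathcal E$ of $(1,0)$ vector fields on an open set \emph{admissible} if
\begin{equation}\label{admissible}
[\mathcal E,T^{1,0}]\subset T^{1,0},\qquad[\mathcal E,T^{0,1}]\subset\mathcal E+T^{0,1},
\end{equation}
where bundles stand for their spaces of sections. The first condition says that the fields in $\mathcal E$ are null. For a $(1,0)$-form $\theta$ and $(1,0)$ vector fields $Y,Z$ we have
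$$\db\theta(\bar Z,Y)=\bar Z\big(\theta(Y)\big)-\theta([\bar Z,Y]).$$
This formula shows that $\cS$ is admissible. It also shows that every admissible module is annihilated by $\cI$, and so is contained in $\cS$ over $U$.

\begin{lem}\label{foliation}
The bundle $\cS\oplus\bar\cS$ is the complexified tangent bundle of a foliation of $U$ by complex manifolds, and $J$ descends to the local leaf spaces. Every $X\in\h$ is tangent to the leaves. If $p$ is a limit map, then for almost every $x$ both $x$ and $p(x)$ lie in $U$, and $dp$ induces an isomorphism $T^{1,0}_x/\cS_x\to T^{1,0}_{p(x)}/\cS_{p(x)}$.
\end{lem}

\begin{proof}
By the Jacobi identity, the module generated by $\cS$ and $[\cS,\cS]$ is admissible. Hence $[\cS,\cS]\subset\cS$. By \eqref{admissible} and its conjugate,
$$[\cS,\bar\cS]\subset(\cS+T^{0,1})\cap(\bar\cS+T^{1,0})=\cS+\bar\cS .$$
So we have a foliation, and $J$ is integrable on its leaves. Similarly $[\cS+\bar\cS,T^{1,0}]\subset T^{1,0}+\bar\cS$, which says that $J$ descends. If $X\in\h$, the module generated by $X^{1,0}$ is admissible, so $X$ is tangent to the leaves.

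The forms $p^*\alpha_a$ on $M_0$ satisfy the pull-back of \eqref{closed}. By Lemma \ref{sections}, they have locally constant rank on an open subset of $M_1\cap U$ of full measure. There their common kernel $\cS'$ satisfies the second condition in \eqref{admissible}. If $Y\in\cS'$, then $dp\,Y$ is null, so $Y$ is null by \eqref{limit-equations} and \eqref{injective}. Thus $\cS'$ is admissible, and $\cS'\subset\cS$. This means that $\alpha_{p(x)}\circ dp_x$ has rank at least $q$. Since $q$ is the maximal rank of $\alpha$, we get $p(x)\in U$ and $\cS'_x=\cS_x$, and the last assertion follows.
\end{proof}

By Nirenberg's complex Frobenius theorem \cite{Ni}, $U$ is covered by smooth charts $(z,t)\in\C^{n-q}\times\R^{2q}$ in which the plaques are the sets $\{t=\text{const}\}$ and $z$ is a holomorphic coordinate on each plaque. Let $\cO\subset L^2(\mu)$ be the closed subspace of functions $\varphi$ such that $\bar Y\varphi=0$ on $U$, in the sense of distributions, for all sections $Y$ of $\cS$.

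The leaves need not be compact, and the elements of $\cO$ need not be bounded. Nevertheless, we have the following Liouville theorem.

\begin{prop}\label{liouville}
Every $\varphi\in\cO$ is invariant under the flow of every $X\in\h$. In particular, $\dv X$ is orthogonal to $\cO$.
\end{prop}

\begin{proof}
The fields $X$ and $JX$ commute. For $w=a+ib\in\C$, put $\gamma_w=\exp(aX+bJX)\in\Aut(M,J)$. We claim that for every $\epsilon>0$ there is $L>0$ such that
\begin{equation}\label{tight}
\mu\{|\varphi\circ\gamma_w|>L\}\leq\epsilon\qquad\text{for all }w\in\C.
\end{equation}

Otherwise there are $w_k$ with $\mu\{|\varphi\circ\gamma_{w_k}|>k\}>\epsilon$, and we may assume that $\gamma_{w_k}$ has a limit map $p$. Let $x$ be a point as in Lemma \ref{foliation}, and take a chart $(z,t)$ around $p(x)$. The mean value inequality on the plaques gives $|\varphi(z,t)|^2\leq\Phi(t)$ almost everywhere in a smaller chart, with $\Phi$ integrable. The maps $t\circ\gamma_{w_k}$ converge smoothly near $x$ to $t\circ p$, which is a submersion at $x$. So for a small ball $B$ around $x$ and large $k$, they push $\mu|_B$ forward to measures of uniformly bounded density. Hence $\int_B|\varphi\circ\gamma_{w_k}|^2\mu$ is bounded. Finitely many such balls cover $M$ up to a set of measure $\epsilon/2$. This is a contradiction, and \eqref{tight} follows.

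Since $X^{1,0}$ is a section of $\cS$, the function $(w,x)\mapsto\varphi(\gamma_wx)$ on $\C\times U$ is annihilated by $\partial/\partial\bar w$. So for almost every $x$ it agrees almost everywhere with an entire function $E_x(w)$. We have $\|\varphi\circ\gamma_w\|_{L^2}\leq e^{C|w|}\|\varphi\|_{L^2}$. By Fubini's theorem and the mean value inequality, almost every $E_x$ has exponential type.

Fix $\epsilon$ and $L$ as in \eqref{tight}, and let $D_j=\{|w|\leq2^j\}$. Let $\delta_j(x)$ be the proportion of the area of $D_j$ on which $|E_x|>L$, and put
$$b_j(x)=\max_{D_j}\log^+(|E_x|/L).$$
Then $\int\delta_j\,\mu\leq\epsilon$ and $b_j(x)\leq C_x2^j$. The mean value inequality on discs of radius $2^j$ gives $b_j\leq4\delta_{j+1}b_{j+1}$. Iterating, and comparing geometric and arithmetic means, we get for $l>j$
$$b_j(x)\leq C_x2^j\Big(\frac8{l-j}\sum_{k=j+1}^l\delta_k(x)\Big)^{l-j}.$$
Put $\delta=\liminf_l\frac1l\sum_{k=1}^l\delta_k$. Where $\delta(x)<1/8$, all the $b_j(x)$ vanish, so $E_x$ is bounded and hence constant. By Fatou's lemma, $\mu\{\delta\geq1/8\}\leq8\epsilon$. As $\epsilon$ is arbitrary, almost every $E_x$ is constant.

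Since $w\mapsto\varphi\circ\gamma_w$ is continuous in $L^2$, we conclude that $\varphi\circ\gamma_w=\varphi$ for all $w$. Thus $\int\varphi\,\gamma_w^*\mu$ is independent of $w$. Differentiating at $w=0$ gives $\int\varphi\,(\dv X)\,\mu=0$.
\end{proof}

Let $\Pi:T^{1,0}|_U\to\cS$ be the orthogonal projection. The following form of H\"ormander's estimate is proved in the Appendix.

\begin{prop}\label{hormander}
If $\varphi\in C^\infty(M,\C)$ is orthogonal to $\cO$, then
$$\int_M|\varphi|^2\mu\leq\int_U|\Pi\grad^{1,0}\varphi|^2\mu.$$
\end{prop}

\section{Holomorphic vector fields on solitons}\label{sec-structure}

We now assume that $\xi=J\grad f$ is Killing. It then preserves $\omega$, $J$ and $\mu$. By \cite[Theorem 15]{ABL}, every $X\in\aut$ can be written as $X=\grad h+J\grad u$, where
$$\tfrac12\Delta^gh=h-g(X,\grad f),\qquad\tfrac12\Delta^gu=u-g(X,\xi).$$
Equivalently, $\dv X=-2h$ and $\dv JX=2u$. In terms of $F_X=h+iu$, this reads
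\begin{equation}\label{F}
X^{1,0}=\grad^{1,0}F_X,\qquad\dv X^{1,0}=-F_X .
\end{equation}
Since $\mathcal L_X\omega=dd^ch$ and $\int h\,\mu=0$, the field $X$ is Killing if and only if $h=0$. For $X,Y\in\aut$, taking the divergence of $[X,Y]^{1,0}=[X,Y^{1,0}]$ gives
\begin{equation}\label{bracket}
F_{[X,Y]}=X(F_Y)-2Y^{1,0}(h),\qquad h=\operatorname{Re}F_X .
\end{equation}

\begin{thm}\label{structure}
Let $(M,\omega,J,g)$ be a compact almost-K\"ahler--Ricci soliton with $J$ coherent. Let $\mathfrak k$ be the algebra of Killing fields in $\h$, and put $\h_\lambda=\{X\in\h\mid[\xi,X]=\lambda JX\}$. Then
$$\h=\h_0\oplus\bigoplus_{\lambda>0}\h_\lambda,\qquad \h_0=\mathfrak k\oplus J\mathfrak k.$$
The centralizer $\aut^\xi$ of $\xi$ in $\aut$ is a direct sum of ideals $\h_0\oplus\mathfrak c$, where $\mathfrak c$ is a compact Lie algebra. In particular, $\aut^\xi$ is reductive.
\end{thm}

\begin{proof}
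The flow of $\xi$ is relatively compact and acts complex-linearly on $\h$. So $\h$ is the direct sum of the $\h_\lambda$ with $\lambda\in\R$. Let $0\neq X\in\h_\lambda$, and write $F=F_X=h+iu$ and $W=\grad^{1,0}\bar F$. By \eqref{bracket}, $\xi(F)=i\lambda F$. For every function $\varphi$,
$$\dv\grad^{1,0}\varphi=\tfrac12\dv\grad\varphi-i\,\xi(\varphi).$$
Apply this to $F$ and to $\bar F$. Using \eqref{F}, we find $\dv W=-(1+2\lambda)\bar F$. Integration by parts gives $\|W\|^2_{L^2}=(1+2\lambda)\|F\|^2_{L^2}$.

By Proposition \ref{liouville} applied to $X$ and $JX$, the function $\bar F$ is orthogonal to $\cO$. Proposition \ref{hormander} then yields
\begin{equation}\label{chain}
\|F\|_{L^2}^2\leq\|\Pi W\|_{L^2}^2\leq\|W\|_{L^2}^2=(1+2\lambda)\|F\|_{L^2}^2 .
\end{equation}
Hence $\lambda\geq0$.

Suppose that $\lambda=0$. Then equality holds in \eqref{chain}, so $W$ lies in $\cS$ on $U$. In particular, $W$ is null on $M$. This is what makes the Bochner formula usable. We compute in a unitary frame, summing over repeated indices. The Ricci identity for $\nabla$ is
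$$\nabla_j\nabla_{\bar k}W^l-\nabla_{\bar k}\nabla_jW^l=R^l_{mj\bar k}W^m.$$
By the first Bianchi identity \cite[\S2.3]{TWY}, $R^l_{mj\bar k}-R^l_{jm\bar k}$ is a constant multiple of $\overline{N^a_{\bar m\bar j}}\,N^l_{\bar a\bar k}$. Its contraction with the null vector $W^m$ vanishes. Thus $R^j_{mj\bar k}W^m=R^j_{jm\bar k}W^m$, and $R^j_{jm\bar k}$ are the components of the $(1,1)$-part of $\rho^\nabla$. Since $\dv W=\nabla_jW^j-2f_jW^j$, equation \eqref{ricci} gives
$$\nabla_{\bar k}(\dv W)=(\nabla_j-2f_j)\nabla_{\bar k}W^j-W^k .$$
The left-hand side equals $-\nabla_{\bar k}\bar F=-W^k$. Therefore $(\nabla_j-2f_j)\nabla_{\bar k}W^j=0$. Multiplying by $\overline{W^k}$ and integrating, we obtain
\begin{equation}\label{bochner}
\int_M\nabla_{\bar k}W^j\;\overline{\nabla_{\bar j}W^k}\;\mu=0 .
\end{equation}

The forms $\mathcal L_X\omega=dd^ch$ and $\mathcal L_{JX}\omega=-dd^cu$ are $J$-invariant. By \eqref{invariant}, $d\bar F\circ N=0$. Hence $\nabla_{\bar k}W^j=\nabla_{\bar k}\nabla_{\bar j}\bar F$ is symmetric in $j$ and $k$, and \eqref{bochner} shows that it vanishes. For every $(1,0)$ vector field $Z$ we now have
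$$[W+\bar W,\bar Z]^{1,0}=-\nabla_{\bar Z}W-N(\bar W,\bar Z)=0 .$$
So $W+\bar W=\grad h-J\grad u$ is holomorphic and null. Combining this field with $X$, we see that $J\grad u$ and $J\grad h$ lie in $\h$. They preserve $\omega$, so they lie in $\mathfrak k$. Thus $\h_0\subset\mathfrak k+J\mathfrak k$.

Conversely, a field in $\mathfrak k$ has $h=0$, so it preserves both $\mu$ and $\omega^n$. It therefore preserves $f$ and commutes with $\xi$. The potentials $F_X$ are imaginary on $\mathfrak k$ and real on $J\mathfrak k$, so $\h_0=\mathfrak k\oplus J\mathfrak k$.

To split $\aut^\xi$ we use the analogue of the bilinear form of Futaki and Mabuchi \cite{FM},
$$\mathcal B(X,Y)=\operatorname{Re}\int_MF_XF_Y\,\omega^n,\qquad X,Y\in\aut .$$
Let $X=\grad h+J\grad u$. By \eqref{F} and \eqref{bracket},
$$2F_{[X,Y]}F_Y=X(F_Y^2)-(\grad h+iJ\grad h)(F_Y^2)=(J\grad u-iJ\grad h)(F_Y^2).$$
Hamiltonian vector fields preserve $\omega^n$, so $\mathcal B([X,Y],Y)=0$. Thus $\mathcal B$ is invariant. It is negative definite on $\mathfrak k$ and positive definite on $J\mathfrak k$, and these two spaces are $\mathcal B$-orthogonal. So $\mathcal B$ is non-degenerate on the ideal $\h_0=\h\cap\aut^\xi$ of $\aut^\xi$. Its orthogonal complement $\mathfrak c$ in $\aut^\xi$ is a complementary ideal. This ideal embeds in $\aut/\h$, so it is compact by Theorem \ref{compactness}. Finally, $\h_0$ is the complexification of the compact Lie algebra $\mathfrak k$, and so it is reductive.
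\end{proof}

\begin{cor}\label{matsushima}
Let $(M,\omega,J,g)$ be a compact first-Chern--Einstein almost-K\"ahler manifold. Suppose that $J$ is real-analytic, or that $\dim M=4$, or that at some point the only null vector is $0$. Then $\aut$ is reductive.
\end{cor}

\begin{proof}
If $\rho^\nabla$ is a non-positive multiple of $\omega$, then $\aut$ is abelian by \cite[Corollary 19]{ABL}. Otherwise we rescale so that $\rho^\nabla=\omega$, which gives a soliton with $\xi=0$. If $J$ is real-analytic, we apply Lemma \ref{analytic} and Theorem \ref{structure}. In the other two cases, Theorem \ref{compactness} shows that either $\Aut(M,J)$ is compact or $J$ is integrable. An integrable $J$ is coherent, since $\cI=0$.
\end{proof}

\begin{rem}\label{limits}
Coherence guarantees that $U$ has full measure and that the leaves carry complete K\"ahler metrics. For a general smooth $J$, the rank of $\cI$ may drop on an open set, and our proof of Proposition \ref{hormander} does not apply. The case of Matsushima's theorem left open is therefore that of a non-coherent $J$, in dimension at least $6$, with a non-zero null vector at every point. We also do not claim that the elements of $\mathfrak c$ are Killing for the given metric.
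\end{rem}

\section{Constant Chern scalar curvature}\label{sec-example}

We show that condition \eqref{ricci} in Theorem \ref{structure} cannot be replaced by the scalar equation defining GeAKRS. The example combines Calabi's ansatz \cite{Ca} on a ruled surface with a Kuga family of tori. The complex structures of the tori are made to vary anti-holomorphically.

\begin{thm}\label{example}
There is a compact real-analytic almost-K\"ahler manifold of dimension $2n=12$ with $s^c=n$ whose algebra $\aut$ is not reductive.
\end{thm}

\begin{proof}
Take an order in an indefinite quaternion division algebra over $\mathbb Q$. Let $\Gamma\subset SL_2(\R)$ be a torsion-free subgroup of finite index in its group of units of norm one. Then $\Gamma$ is cocompact, and it preserves a lattice in $M_2(\R)=\R^2\oplus\R^2$. So $\Gamma$ acts on a torus $\mathbb T^8$ covered by $(\R^2)^4$, with coordinates $(x_j,y_j)$, and it preserves $\omega_{\mathbb T}=\sum dx_j\wedge dy_j$. After passing to a subgroup, the quotient $B=\Gamma\backslash\mathbb H$ of the upper half-plane has genus $\mathsf g\geq3$. Let $\omega_B$ be its hyperbolic form. If $\tau$ is the coordinate on $\mathbb H$, then $dd^c\log\operatorname{Im}\tau=-\omega_B$.

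Let $L$ be the line bundle of a point of $B$, let $P=\mathbb P(\cO_B\oplus L)$, and put $\epsilon=1/(2\mathsf g-2)$. Calabi's ansatz gives a K\"ahler metric on $P$ with
$$\omega_P=\epsilon z\,\omega_B+dz\wedge\theta,\qquad d\theta=\epsilon\,\omega_B,\qquad d^cz=H\theta,$$
where $z\in[\mathsf g-2,\mathsf g]$ and $H=(z-\mathsf g+2)(\mathsf g-z)$. The metric is smooth because $H$ vanishes at the endpoints with derivatives $2$ and $-2$. Its Ricci form is $-\omega_B-\frac12dd^c\log(zH)$.

Let $\tilde P$ be the pull-back of $P$ to $\mathbb H$. Set $M=\Gamma\backslash(\tilde P\times\mathbb T^8)$ and $\omega=\omega_P+\omega_{\mathbb T}$. Define $J$ by declaring that the $(1,0)$-forms are spanned by those of $\tilde P$ and by
$$\zeta_j=dx_j-\bar\tau\,dy_j,\qquad j=1,\dots,4 .$$
The line spanned by each $\zeta_j$ is $\Gamma$-invariant, and $i\zeta_j\wedge\bar\zeta_j=2\operatorname{Im}\tau\,dx_j\wedge dy_j$. So $J$ is well defined, real-analytic and compatible with $\omega$. We compute
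\begin{equation}\label{dzeta}
d\zeta_j=(\db\log\operatorname{Im}\tau)\wedge\zeta_j+\frac{d\bar\tau\wedge\bar\zeta_j}{\tau-\bar\tau}.
\end{equation}
Hence $\zeta_j/\operatorname{Im}\tau$ is $\db$-closed, and its squared norm is a constant multiple of $1/\operatorname{Im}\tau$. So each of the four forms $\zeta_j$ contributes $\frac12\omega_B$ to the Ricci form, and
$$\rho^\nabla=\omega_B-\tfrac12dd^c\log(zH).$$
Since $(zH)''=-6z+2/\epsilon$, we get
$$s^c=\frac1{\epsilon z}-\frac{(zH)''}{2z}=3 .$$
Replacing $\omega$ by $\omega/2$ gives $s^c=6=n$.

By \eqref{dzeta}, the null vectors are those annihilated by $d\tau$ and by all the $\zeta_j$. These are the vectors tangent to the ruling of $P$. The fibres of $M\to B$ are products of $\mathbb P^1$ with a complex torus. On such a fibre, a holomorphic field tangent to $\mathbb P^1$ is constant along the torus. So $\h$ is the algebra of holomorphic vector fields on $P$ tangent to the ruling, namely
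$$\h=H^0(B,L\oplus\cO_B\oplus L^{-1})\cong\C\ltimes\C .$$
This ideal of $\aut$ is solvable and not abelian. Therefore $\aut$ is not reductive.
\end{proof}

\appendix

\section{Proof of Proposition \ref{hormander}}

Below, $\partial$ and $\db$ are taken along the leaves unless stated otherwise. We may assume $q<n$, since otherwise $\cO=L^2(\mu)$.

\emph{Step 1: the local form of $\mu$.} Take a chart $(z,t)$. By Lemma \ref{foliation}, there is a nowhere zero $(q,0)$-form $\zeta$ pulled back from the local leaf space. Let $\theta^j$ be the $(1,0)$-part of $dz^j$ on $M$, and put $\Theta=\zeta\wedge\theta^1\wedge\dots\wedge\theta^{n-q}$. For a section $Y$ of $\cS$ we have $\mathcal L_{\bar Y}\zeta=0$. Moreover, $\mathcal L_{\bar Y}\theta^j=\iota_{\bar Y}d\theta^j$ vanishes on the leaves, because $\theta^j$ restricts to $dz^j$ on them. Hence the $(n,0)$-part of $\mathcal L_{\bar Y}\Theta$ is zero, that is, $\Theta$ is holomorphic along the plaques. The form $i^{n^2}\Theta\wedge\bar\Theta$ is the Lebesgue measure of the chart multiplied by a positive function of $t$. Since $\rho(\mu)=\omega$, it follows that
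$$\mu=e^{-\phi}\,d\mathrm{Leb}(z,t),\qquad i\partial\db\phi=\omega\ \text{ on every plaque}.$$

For a section $Y=Y^j\partial_j$ of $\cS$ we then have $\dv Y=\partial_jY^j-\phi_jY^j$, and so
$$\bar Y(\dv Y)=\dv\big(\overline{Y^k}\,\partial_{\bar k}Y^j\,\partial_j\big)-\partial_{\bar k}Y^j\,\overline{\partial_{\bar j}Y^k}-|Y|^2 .$$
Each term is independent of the chart. If $Y$ has compact support in $U$, integration gives
\begin{equation}\label{mkh}
\int_U|\dv Y|^2\mu=\int_U|Y|^2\mu+\int_U\partial_{\bar k}Y^j\,\overline{\partial_{\bar j}Y^k}\,\mu .
\end{equation}

\emph{Step 2: a complete metric on the leaves.} We follow Demailly \cite{De}. Scale $s$ so that $\ell=\log|s|^2\leq-1$. Then $\eta=\log(-\ell)$ is an exhaustion function of $U$. By Lemma \ref{sections}, $i\partial\db\ell\geq-C\omega$ along the leaves. Hence
$$\hat\omega=(C+1)\omega-i\partial\db\eta\ \geq\ \omega+i\partial\eta\wedge\db\eta$$
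is a K\"ahler form on each leaf, and it is smooth on $U$. Choose a smooth function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The functions $\chi_k=\chi(\eta/k)$ have compact support in $U$ and tend to $1$. Their derivatives along the leaves have $\hat\omega$-norm $O(1/k)$.

\emph{Step 3: duality.} Consider the $L^2$ spaces of $(0,j)$-forms along the leaves, defined using $\hat\omega$ and $\mu$. Give $\db$ its maximal domain. On functions its kernel is $\cO$, so the range of the adjoint $\db^*$ is dense in $\cO^\perp$.

For a $(0,1)$-form $\beta$, let $Y_\beta$ be the section of $\cS$ dual to it with respect to $\hat\omega$. Then $\db^*\beta=-\dv Y_\beta$. Since $\hat\omega$ is K\"ahler, the last integrand in \eqref{mkh} equals $|\hat\nabla^{0,1}\beta|^2_{\hat\omega}-|\db\beta|^2_{\hat\omega}$, where $\hat\nabla$ is the Levi-Civita connection of $\hat\omega$ on the leaves. Thus, for smooth $\beta$ with compact support,
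\begin{equation}\label{basic}
\int_U|Y_\beta|^2\mu\leq\|\db^*\beta\|^2+\|\db\beta\|^2,
\end{equation}
where the norm on the left is still that of $g$. By multiplying with $\chi_k$ and applying Friedrichs' regularization lemma, we extend \eqref{basic} to all $\beta$ in the domains of both $\db$ and $\db^*$.

Now let $\varphi\in C^\infty(M,\C)$. Since $\hat\omega\geq\omega$, the form $\db\varphi$ is in $L^2$. Given $\beta$ in the domain of $\db^*$, let $\beta_1$ be its orthogonal projection to $\ker\db$. The difference $\beta-\beta_1$ is orthogonal to the range of $\db$, so $\db^*\beta_1=\db^*\beta$. By \eqref{basic},
$$|\langle\varphi,\db^*\beta\rangle|=|\langle\db\varphi,\beta_1\rangle|=\Big|\int_Ug\big(\Pi\grad^{1,0}\varphi,\overline{Y_{\beta_1}}\big)\mu\Big|\leq\|\Pi\grad^{1,0}\varphi\|_{L^2}\,\|\db^*\beta\| .$$
If $\varphi\in\cO^\perp$, we may let $\db^*\beta$ tend to $\varphi$. This proves Proposition \ref{hormander}. \qed

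\begin{thebibliography}{99}

\bibitem{ABL} M.~Albanese, G.~Barbaro and M.~Lejmi. Generalized almost-K\"ahler--Ricci solitons. \emph{Differential Geom. Appl.}, 2024. Statements are numbered as in the arXiv version.

\bibitem{AD} V.~Apostolov and T.~Dr\u{a}ghici. The curvature and the integrability of almost-K\"ahler manifolds: a survey. \emph{Fields Inst. Commun.}, 35:25--53, 2003.

\bibitem{Be} B.~Berndtsson. A Brunn--Minkowski type inequality for Fano manifolds and some uniqueness theorems in K\"ahler geometry. \emph{Invent. Math.}, 200:149--200, 2015.

\bibitem{BS} B.~Berndtsson and N.~Sibony. The $\bar\partial$-equation on a positive current. \emph{Invent. Math.}, 147:371--428, 2002.

\bibitem{Ca} E.~Calabi. Extremal K\"ahler metrics. In \emph{Seminar on Differential Geometry}, Ann. of Math. Stud. 102, pages 259--290. Princeton Univ. Press, 1982.

\bibitem{DV} A.~Della Vedova. Special homogeneous almost complex structures on symplectic manifolds. \emph{J. Symplectic Geom.}, 17:1251--1295, 2019.

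\bibitem{De} J.-P. Demailly. Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 15:457--511, 1982.

\bibitem{Do} S.~K. Donaldson. Remarks on gauge theory, complex geometry and $4$-manifold topology. In \emph{Fields Medallists' lectures}, pages 384--403. World Scientific, 1997.

\bibitem{Fe} H.~Federer. \emph{Geometric measure theory}. Springer, 1969.

\bibitem{Fu} A.~Fujiki. On automorphism groups of compact K\"ahler manifolds. \emph{Invent. Math.}, 44:225--258, 1978.

\bibitem{FM} A.~Futaki and T.~Mabuchi. Bilinear forms and extremal K\"ahler vector fields associated with K\"ahler classes. \emph{Math. Ann.}, 301:199--210, 1995.

\bibitem{Ho} L.~H\"ormander. $L^2$ estimates and existence theorems for the $\bar\partial$ operator. \emph{Acta Math.}, 113:89--152, 1965.

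\bibitem{In} E.~Inoue. The moduli space of Fano manifolds with K\"ahler--Ricci solitons. \emph{Adv. Math.}, 357:106841, 2019.

\bibitem{Ko} S.~Kobayashi. \emph{Transformation groups in differential geometry}. Springer, 1972.

\bibitem{Kr} B.~Kruglikov. Symmetries of almost complex structures and pseudoholomorphic foliations. \emph{Internat. J. Math.}, 25:1450079, 2014.

\bibitem{LF} J.~Lelong-Ferrand. Transformations conformes et quasi-conformes des vari\'et\'es riemanniennes compactes. \emph{Acad. Roy. Belg. Cl. Sci. M\'em.}, 39(5), 1971.

\bibitem{Li1} A.~Lichnerowicz. \emph{G\'eom\'etrie des groupes de transformations}. Dunod, 1958.

\bibitem{Li2} A.~Lichnerowicz. Applications harmoniques et vari\'et\'es k\"ahl\'eriennes. In \emph{Symposia Mathematica III}, pages 341--402. Academic Press, 1970.

\bibitem{Ma} Y.~Matsushima. Sur la structure du groupe d'hom\'eomorphismes analytiques d'une certaine vari\'et\'e k\"ahl\'erienne. \emph{Nagoya Math. J.}, 11:145--150, 1957.

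\bibitem{Ni} L.~Nirenberg. A complex Frobenius theorem. In \emph{Seminars on Analytic Functions I}, pages 172--189. Institute for Advanced Study, 1957.

\bibitem{Sc} R.~Schoen. Analytic aspects of the harmonic map problem. In \emph{Seminar on nonlinear partial differential equations}, MSRI Publ. 2, pages 321--358. Springer, 1984.

\bibitem{TZ} G.~Tian and X.~Zhu. Uniqueness of K\"ahler--Ricci solitons. \emph{Acta Math.}, 184:271--305, 2000.

\bibitem{TWY} V.~Tosatti, B.~Weinkove and S.-T. Yau. Taming symplectic forms and the Calabi--Yau equation. \emph{Proc. Lond. Math. Soc.}, 97:401--424, 2008.

\bibitem{Ze} A.~Zeghib. Isometry groups and geodesic foliations of Lorentz manifolds. I. \emph{Geom. Funct. Anal.}, 9:775--822, 1999.

\end{thebibliography}

\end{document}
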